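\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\OP}{\mathcal{O}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\In}{\operatorname{In}}
\newcommand{\Scan}{\mathsf{Scan}}
\newcommand{\Repair}{\mathsf{Repair}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Almost-Linear-Query Algorithms for Finding\\
Another Maximum Matroid Intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We are given independence oracles for two matroids on $n$ elements and a maximum common independent set of size $r$. The task is to find a second maximum common independent set or to certify that the given one is unique. Watanabe solved this problem with $\widetilde O(n\sqrt r)$ expected queries, and deterministically with $\widetilde O(nr^{2/3})$ queries. We obtain the optimal exponent in both settings. Our Las Vegas algorithm makes $O(n\log^5 r)$ expected queries. Our deterministic algorithm makes $n^{1+o(1)}$ queries, and $\widetilde O(nr^\varepsilon)$ queries for every fixed $\varepsilon>0$. Algorithms of either kind need $\Omega(n\log\min\{r,n-r\})$ queries. The main tool for the deterministic bound is a potential on order polytopes. Every matching of violated constraints raises its minimum in proportion to the size of the matching, up to logarithmic factors. The upper bounds carry over to the query delay of enumerating all maximum common independent sets.
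\end{abstract}

\section{Introduction}

\paragraph{Problem and motivation.}
Let $\M_1=(V,\I_1)$ and $\M_2=(V,\I_2)$ be matroids accessed through independence oracles, and let $S$ be a largest member of $\I_1\cap\I_2$. \emph{Another Matroid Intersection} asks, given $S$, for a different largest member, or for the answer that there is none. Put $n=|V|$ and $r=|S|$.

A second solution exists exactly when the exchange graph of $S$ has a directed cycle, so $O(nr)$ queries suffice. Watanabe~\cite{Wat26} reduced this to $\widetilde O(n\sqrt r)$ expected queries and to $\widetilde O(nr^{2/3})$ deterministic queries.\footnote{The notation $\widetilde O$ hides powers of $\log n$. We write $\log x$ for $\log_2\max\{x,2\}$.} A cycle, or a topological order, can be verified with only $O(n\log r)$ queries. We show that finding one costs little more, even without randomness.

\paragraph{Related work and alternative approaches.}
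Binary search finds a neighbor of any vertex outside $S$ in the exchange graph~\cite{CLS19,Ngu19}. No comparable search is available for the vertices of $S$, which rules out a direct depth-first search. Blikstad, van den Brand, Mukhopadhyay, and Nanongkai~\cite{BBMN21} handled this asymmetry by separating heavy and light vertices. They find an augmenting path with $\widetilde O(n\sqrt r)$ randomized or $\widetilde O(nr^{2/3})$ deterministic queries. Their technique underlies Blikstad's algorithms for Matroid Intersection~\cite{Bli21} and the weighted algorithm of Ene and Nguyen~\cite{EN26}. Watanabe extended it to the repeated deletion of sources. To our knowledge, the bounds in~\cite{Wat26} are the best published ones for our problem.

Near-linear query bounds are known for \emph{approximate} Matroid Intersection, both with randomness~\cite{BT25} and without it~\cite{HK26}. They do not decide uniqueness, which may depend on a single long cycle. Topological sorting has also been studied with cut queries~\cite{BTN26}. That oracle counts arcs and treats all vertices alike, so those results do not apply here. Lower bounds for Matroid Intersection have been derived from two-party communication~\cite{Har08,BMNT23}, and we take the same route.

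\paragraph{Our results.}
We remove the polynomial factor in $r$ from both of Watanabe's bounds.

\begin{theorem}\label{thm:main}
Another Matroid Intersection can be solved
\begin{enumerate}
\item by a Las Vegas algorithm with $O(n\log^5 r)$ expected independence queries; and
\item by a deterministic algorithm with
\[
n\cdot 2^{O(\sqrt{\log r\,\log\log n})}\cdot\log^{O(1)}n
\]
independence queries. This bound is $n^{1+o(1)}$, and it is $\widetilde O(nr^\varepsilon)$ for every fixed $\varepsilon>0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:lower}
For $n\ge4$ and $1\le r<n$, every deterministic or Las Vegas algorithm for Another Matroid Intersection makes $\Omega(n\log\min\{r,n-r\})$ expected independence queries on some pair of binary matroids.
\end{theorem}

Thus the first upper bound is optimal up to a polylogarithmic factor, and the second up to a factor $n^{o(1)}$. We leave open whether $\widetilde O(n)$ deterministic queries suffice. As in~\cite{Wat26}, we count queries; we make no claim about running time.

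Both algorithms maintain a topological order of the exchange graph with some \emph{pending} vertices removed, and repeatedly halve the number of pending vertices. One pass along the order follows arbitrarily long paths that avoid pending vertices. The randomized algorithm combines such passes with the ball-growing method of directed low-diameter decompositions~\cite{BNW22,Li25}.

That method relies on sampling. Against a deterministic search, an adversary can let one starting vertex reach everything, so that we learn almost nothing about the others. Our deterministic algorithm instead looks for \emph{many} paths with distinct ends that contradict its current guess. It has two ingredients. The first is a rule for guessing an order, or a closed set, that is contradicted only near-linearly many times, even when the contradictions arrive in large matchings. Convex geometry is a classical guide to learning orders~\cite{KS84,KK95}, and cutting planes have been used to save queries in bipartite matching~\cite{BBEMN22}. The usual volume argument, however, guarantees progress per round, whereas we need progress per matching arc.

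The second ingredient is a pair of mutually recursive procedures that either contradict a guessed set many times or find a closed set close to it. One searches forward and backward from the offending arcs, in the spirit of two-way search for incremental topological ordering~\cite{HKMST12}. The other performs such a search window by window along the known order, so that its subproblems are much smaller.

\paragraph{Organization.}
Section~\ref{sec:prelim} recalls the graph formulation, and Section~\ref{sec:reduction} reduces it to halving. Sections~\ref{sec:random} and~\ref{sec:det} give the two algorithms. Section~\ref{sec:lower} proves the lower bound, and Section~\ref{sec:enum} treats enumeration. The inequality for the potential is proved in Appendix~\ref{app:midpoint}.

\section{Preliminaries}\label{sec:prelim}

If $r\in\{0,n\}$, then $S$ is unique, so assume $1\le r<n$.

\begin{definition}[Exchange graph]
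The exchange graph $G$ has vertex set $V$. For $q\in S$ and $p\notin S$, it has the arc $(q,p)$ if $S-q+p\in\I_1$, and the arc $(p,q)$ if $S-q+p\in\I_2$. Following~\cite{Wat26}, we call the elements of $S$ \emph{columns} and the other elements \emph{rows}.
\end{definition}

We use two known facts.

\begin{lemma}[{\cite{CLS19,Ngu19}; see \cite[Lemmas~2.5 and~3.4]{Wat26}}]\label{lem:query}
For a row $p$ and a set $Q$ of columns, one independence query decides whether $p$ has an in-neighbor in $Q$. If it has, one can be found with $O(\log r)$ queries. The same holds for out-neighbors.
\end{lemma}

\begin{lemma}[{\cite[Theorem~3.1, Corollary~3.2, and Lemma~3.7]{Wat26}}]\label{lem:cycle}
The set $S$ is the only maximum common independent set if and only if $G$ is acyclic. From any directed cycle of $G$, a different maximum common independent set can be obtained with $O(n\log r)$ queries.
\end{lemma}

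Our algorithms access $G$ only through Lemma~\ref{lem:query}. This access is preserved under taking induced subgraphs and under reversing all arcs.

A set $Y\subseteq U$ is \emph{closed in $U$} if no arc goes from $Y$ to $U\setminus Y$. A \emph{matching} is a set of arcs with pairwise disjoint ends. For a function $w$ on vertices, $w(X)$ denotes $\sum_{v\in X}w(v)$.

\section{Reduction to halving}\label{sec:reduction}

A \emph{partial sorting} consists of a set $P$ of \emph{pending} columns and a topological order of $G-P$. A \emph{halving step} receives a partial sorting with $P\ne\emptyset$. It returns either a directed cycle or a partial sorting with at most $|P|/2$ pending columns.

Since $G-S$ has no arcs, we can start with $P=S$. After $O(\log r)$ halving steps we have a cycle or a topological order of $G$. By Lemma~\ref{lem:cycle}, it remains to implement one halving step.

Fix a partial sorting and a vertex set $U$. The \emph{length} of a directed path is the number of pending vertices on it, not counting its first vertex. For $X\subseteq P\cap U$, let $\Out_j(X)$ be the set of vertices reachable from $X$ in $G[U]$ by a path of length at most $j$. Define $\In_j(X)$ in the same way in the reversed graph. For pending $y,z\in U$, we have $y\in\Out_j(z)$ if and only if $z\in\In_j(y)$.

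\begin{lemma}\label{lem:balls}
The sets $\Out_0(X),\dots,\Out_h(X)$, together with a path from $X$ to each of their vertices, can be computed with $O(|U|(h+\log r))$ queries. The same holds for $\In$ in the reversed graph.
\end{lemma}

\begin{proof}
Mark $X$, and make passes $0,\dots,h$ over the rows of $U$ in the known order. For an unmarked row, search for an in-neighbor among the marked columns. If one exists, mark the row and list its out-neighbors among the columns of $U$ that are neither marked nor deferred. Mark the non-pending ones immediately. Defer the pending ones, and mark them at the start of the next pass.

Every path that avoids $P$ follows the known order. By induction, the marked set after pass $j$ is therefore $\Out_j(X)$. Each pass has $O(|U|)$ unsuccessful searches, which cost one query each. Each successful search discovers a new vertex and costs $O(\log r)$ queries.
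\end{proof}

\begin{corollary}\label{cor:insert}
Let $z\in U$ be a column. Given a topological order of $G[U-z]$, one can find a directed cycle or a topological order of $G[U]$ with $O(|U|\log r)$ queries.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:balls} to $G[U]$ with $z$ as the only pending vertex. If $\Out_0(z)$ and $\In_0(z)$ share a vertex other than $z$, we obtain a cycle. Otherwise list $U\setminus\Out_0(z)$, then $z$, then $\Out_0(z)-z$, keeping the old order within each part.
\end{proof}

\section{Randomized algorithm}\label{sec:random}

We split the graph into two balanced parts after removing a few pending columns. The estimation of ball sizes by sampling follows Bernstein, Nanongkai, and Wulff-Nilsen~\cite{BNW22}. The use of a random radius and a random order of centers is due to C\u{a}linescu, Karloff, and Rabani~\cite{CKR05}, and Li~\cite{Li25} applied it to directed graphs.

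\begin{lemma}\label{lem:split}
Suppose $k=|P\cap U|\ge10$. With $O(|U|\log^3r)$ expected queries, one can find a directed cycle or a partition $U=U_1\sqcup Q\sqcup U_2$ such that
\begin{enumerate}[label=(\roman*)]
\item no arc goes from $U_2$ to $U_1$;
\item each $U_i$ contains at most $0.9k$ pending vertices; and
\item $Q\subseteq P$ and $|Q|\le k/(20\log r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $h=\lceil c\log^2r\rceil$ and $m=\lceil c\log r\rceil$ for a large constant $c$. Sample $m$ vertices of $P\cap U$ independently and uniformly. Compute $\Out_h(y)$ and $\In_h(y)$ for each sample $y$. If these two sets share a vertex other than $y$, return a cycle.

Otherwise, for every $z\in P\cap U$, no sample lies in both $\Out_h(z)-z$ and $\In_h(z)-z$. One of these two sets thus contains at most $m/2$ samples, and we know both counts. Let $\Lambda$ be the set of $z$ for which the first count is at most $m/2$. After reversing the graph if necessary, which exchanges the roles of $U_1$ and $U_2$, we have $|\Lambda|\ge k/2$. Apply Hoeffding's inequality to all $2k$ sets. With probability at least $1-2ke^{-m/50}\ge3/4$,
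\begin{equation}\label{eq:light}
|P\cap\Out_h(z)|\le0.6k+1\le0.7k\qquad\text{for all }z\in\Lambda.
\end{equation}

Choose a uniformly random order of $\Lambda$ and, independently, a uniform $j\in\{0,\dots,h-1\}$. By binary search, find the shortest prefix $X$ of $\Lambda$ with $|P\cap\Out_j(X)|\ge0.1k$. Set
\[
U_2=\Out_j(X),\qquad Q=(P\cap\Out_{j+1}(X))\setminus U_2,\qquad U_1=U\setminus(U_2\cup Q).
\]
Then (i) holds. Under~\eqref{eq:light}, the set $U_2$ has between $0.1k$ and $0.8k$ pending vertices, which gives (ii).

Fix $v\in P\cap U$. The $i$-th vertex of $\Lambda$ is strictly closer to $v$ than all earlier ones with probability at most $1/i$. Hence the distance from a growing prefix to $v$ takes at most $1+\ln k$ finite values in expectation. We have $v\in Q$ only if $j+1$ is one of these values. Thus $\mathbb E|Q|\le k(1+\ln k)/h$, and (iii) holds with probability at least $3/4$ by Markov's inequality.

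A trial uses Lemma~\ref{lem:balls} $O(\log r)$ times and succeeds with probability at least $1/2$. Conditions (ii) and (iii) can be checked without queries, so we repeat until success.
\end{proof}

\begin{theorem}\label{thm:random-halving}
A halving step can be performed without error using $O(n\log^4r)$ expected queries.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:split} to $V$, and recursively to $U_1$ and $U_2$. Sort a part with fewer than ten pending vertices by repeated use of Corollary~\ref{cor:insert}. Stop if a cycle is found. Otherwise concatenate the orders, always placing $U_1$ before $U_2$, and let the union of the sets $Q$ be the new pending set. There are at most $7\log r$ levels of splitting, and the parts on each level are disjoint. Hence at most $7|P|/20$ columns remain pending, and the query bound follows.
\end{proof}

\section{Deterministic algorithm}\label{sec:det}

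\subsection{Learning from matchings}

Nothing in this subsection uses the oracles. Let $\Omega$ be a set of $m\ge1$ \emph{items}. Put $\eta=1/(3m+3)$ and $\Sigma=\{1,2,4,\dots,2^J\}$, where $J$ is the least integer with $2^J\ge\eta^{-1/2}$. A directed graph $H$ on $\Omega$ has the order polytope
\[
\OP(H)=\{x\in[0,1]^\Omega : x_u\le x_v\text{ for every arc }(u,v)\text{ of }H\}.
\]
For $x\in\OP(H)$, regard each arc $(u,v)$ as an \emph{undirected} edge of length $\sqrt{x_v-x_u}$. Let $d_{H,x}$ be the resulting shortest-path distance, which is infinite between different components. Our potential is the continuous function
\[
\Phi_H(x)=\sum_{u\in\Omega}\ \sum_{s\in\Sigma}\ \ln\sum_{z\in\Omega}e^{-s\,d_{H,x}(u,z)}.
\]
The innermost sum lies in $[1,m]$, and it equals $1$ if $u$ is isolated. Writing $n_H$ for the number of non-isolated items, we get
\begin{equation}\label{eq:range}
0\le\Phi_H(x)\le Ln_H,\qquad\text{where } L=|\Sigma|\ln(2m)=O(\log^2m).
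\end{equation}

\begin{lemma}[Midpoint inequality]\label{lem:midpoint}
There is an absolute constant $c_0>0$ such that the following holds with $\kappa=c_0/\log^3m$. Let $M$ be a matching, $H'=H\cup M$, $x\in\OP(H)$, and $x'\in\OP(H')$. Suppose that every $(u,v)\in M$ satisfies
\[
x_u\ge x_v\qquad\text{and}\qquad (x_u-x_v)+(x'_v-x'_u)\ge\eta.
\]
Then
\[
\Phi_H(x)+\Phi_{H'}(x')-2\,\Phi_H\Bigl(\frac{x+x'}2\Bigr)\ge\kappa|M|.
\]
\end{lemma}

\begin{proof}
See Appendix~\ref{app:midpoint}.
\end{proof}

We derive two deterministic rules, which we call \emph{learners}. Each chooses a minimizer of a continuous function on a compact set. We fix these choices once and for all, so that our algorithm is a deterministic decision tree.

\begin{lemma}[Order learner]\label{lem:order}
Consider a process in which a learner repeatedly proposes a linear order of $\Omega$ and receives a matching of arcs that point backward in that order. There is a learner that receives $O(m\log^5m)$ arcs in total as long as the received arcs form an acyclic graph.
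\end{lemma}

\begin{proof}
Let $H$ be the graph of received arcs. Choose $x$ to minimize $\Phi_H$ over the points of $\OP(H)$ with $x_v-x_u\ge\eta$ on every arc $(u,v)$. Such points exist because $H$ is acyclic. Propose the items in nondecreasing order of $x$.

Suppose that $M$ is received and $H'=H\cup M$ is acyclic. Let $x'$ be the next minimizer. Then Lemma~\ref{lem:midpoint} applies. The midpoint of $x$ and $x'$ is feasible for the old minimization, so its potential is at least $\Phi_H(x)$. Therefore $\Phi_{H'}(x')\ge\Phi_H(x)+\kappa|M|$. By~\eqref{eq:range}, at most $Lm/\kappa$ arcs are received.
\end{proof}

The second learner looks for a closed set near a given set $X$. The following object is an obstruction to the existence of such a set.

\begin{definition}[Transport]
Let $U$ be a vertex set in an acyclic graph, let $w$ assign positive integer weights to $U$, and let $X\subseteq U$. A \emph{transport across $X$} is a multiset of explicitly known directed paths within $U$, each from $X$ to $U\setminus X$, such that every vertex $v$ is an end of at most $w(v)$ of the paths. Its \emph{size} is the number of paths. A vertex $v$ is \emph{exhausted} if it is an end of exactly $w(v)$ paths. The interiors of the paths are unrestricted.
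\end{definition}

\begin{lemma}[Set learner]\label{lem:set}
Given $U\ne\emptyset$, $w$, $X$, and $\tau>0$, there is a learner that in each round either stops with a transport across $X$ of size at least $\tau$, or proposes a set $Z\subseteq U$ and waits for a transport across $Z$. Whenever it makes a proposal, the following hold.
\begin{enumerate}[label=(\roman*)]
\item The union $D$ of the sets $X\sd Z$, over all proposals up to and including this one, satisfies $w(D)\le288\tau$.
\item The transports received so far have total size $O(\tau\log^5w(U))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Omega$ contain $w(v)$ copies of each $v\in U$, so that $m=w(U)$. Let $\Omega_0$ be the set of copies of vertices in $X$, and let $\chi$ be its indicator vector. We first describe a rule that proposes subsets of $\Omega$ and receives matchings of arcs leaving the proposed subset.

Let $H$ be the graph of received arcs, and choose $x\in\OP(H)$ to minimize
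\[
\Psi_H(x)=\Phi_H(x)+144L\,\|x-\chi\|_2^2.
\]
An isolated item $u$ has $x_u=\chi_u$. Some open interval $(\theta,\theta+\eta)\subseteq[1/3,2/3]$ contains no coordinate of $x$. Propose $\{u:x_u>\theta\}$. This set agrees with $\Omega_0$ on all isolated items.

Let $M$ be received, let $H'=H\cup M$, let $x'$ be the next minimizer, and put $\delta=x'-x$. Each $(u,v)\in M$ has $x_u-x_v\ge\eta$, so Lemma~\ref{lem:midpoint} applies. If $u$ or $v$ is isolated in $H$, then $x_u-x_v\ge1/3$. In that case $\delta_v-\delta_u\ge1/3$, and so $\delta_u^2+\delta_v^2\ge1/18$. It follows that $\|\delta\|_2^2\ge(n_{H'}-n_H)/36$. The minimality of $x$ and the parallelogram identity give
\begin{align*}
\Psi_{H'}(x')-\Psi_H(x)
&\ge\Psi_{H'}(x')+\Psi_H(x)-2\Psi_H\Bigl(\frac{x+x'}2\Bigr)\\
&\ge\kappa|M|+72L\|\delta\|_2^2
\ \ge\ \kappa|M|+2L(n_{H'}-n_H).
\end{align*}
The minimum is initially zero. After $e_H$ arcs have been received in total, it is thus at least $\kappa e_H+2Ln_H$.

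Now take a maximal matching among the pairs $(u,v)\in\Omega_0\times(\Omega\setminus\Omega_0)$ for which $H$ has a directed path from $u$ to $v$. Let $\nu$ be its size. The set reachable in $H$ from the unmatched items of $\Omega_0$ differs from $\Omega_0$ only in matched items. Its indicator vector lies in $\OP(H)$, so~\eqref{eq:range} bounds the minimum from above by $Ln_H+288L\nu$. Combining the two bounds yields
\begin{equation}\label{eq:competitive}
\kappa e_H+Ln_H\le288L\nu.
\end{equation}

We turn this rule into the required learner. While the proposed set of items separates two copies of one vertex, give the rule the arc from the inside copy to the outside copy. This loop ends by~\eqref{eq:competitive}. If then $\nu\ge\tau$, stop. Otherwise propose the set $Z$ of vertices whose copies are inside. A received transport becomes a matching of items by assigning distinct copies to the ends of its paths.

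Each arc of $H$ represents a known, possibly trivial, path within $U$. On stopping, the $\nu$ matched pairs therefore give a transport across $X$. At a proposal we have $\nu<\tau$, and all copies of vertices in $D$ are non-isolated. Both (i) and (ii) now follow from~\eqref{eq:competitive}.
\end{proof}

\subsection{Finding a nearby closed set}

Fix the parameters
\[
\lambda=\lceil n/r\rceil,\qquad \gamma=1200,\qquad
\alpha=\lceil40\gamma^3\log n\rceil,\qquad
K=\max\Bigl\{(32\gamma^2\alpha)^2,\ 2^{\sqrt{\log r\log\log n}}\Bigr\}.
\]
The \emph{volume} $\omega(v)$ is $1$ for a row and $\lambda$ for a column. We work in an acyclic directed bipartite graph with at most $2n$ vertices, a known topological order, and the access of Lemma~\ref{lem:query}. The following procedures take vertex sets $X\subseteq U$, integer weights $w\ge\omega$ on $U$, and a positive real parameter.

\begin{description}
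\item[$\Scan(U,X,w,N)$] requires $N\ge\lambda$, $\omega(X)\le N$, and $\omega(U)\le KN/(32\alpha)$. It returns a transport across $X$ of size at least $N/\gamma$, or a set $Y$ closed in $U$ with $w(X\sd Y)\le N/2$.
\item[$\Repair(U,X,w,t)$] requires $\omega(U)\le Kt$. It returns a transport across $X$ of size at least $t$, or a set $Y$ closed in $U$ with $w(X\sd Y)\le\alpha t$.
\end{description}

We implement each procedure by calls to the other, assuming that those calls are correct. Theorem~\ref{thm:scan-cost} shows that the recursion terminates.

\begin{lemma}\label{lem:scan}
$\Scan$ can be implemented with no queries other than those made in calls to $\Repair$. These calls use the weights $w$ and the parameter $t=4N/K$. The sum of their parameters is $O(N\log^5w(U))$.
\end{lemma}

\begin{proof}
Assume $U\ne\emptyset$. Cut the topological order of $U$ into consecutive windows $W_1,\dots,W_q$, ending a window as soon as its volume reaches $N$. Then $\omega(W_i)\le2N$ and $q\le\omega(U)/N+1\le K/(16\alpha)$. In particular,
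\begin{equation}\label{eq:errors}
q\alpha t\le N/4.
\end{equation}

Start one set learner for $U,w,X$ with $\tau=N/\gamma$. If it ever stops, return its transport. Otherwise let $Z$ denote its current proposal. Its set $D$ always satisfies $w(D)\le N/4$. Put $Y_0=\emptyset$, and do the following for $i=1,\dots,q$.
\begin{enumerate}
\item Put $U_i=Y_{i-1}\cup W_i$.
\item Call $\Repair(U_i,Z\cap U_i,w,t)$. If it returns a transport, pass the transport to the learner and repeat this step with the new proposal.
\item Let $Y_i$ be the returned closed set, and let $Z_i=Z$.
\end{enumerate}
Finally return $Y_q$.

Each $Y_i$ has volume at most $\omega(X)+w(D)+\alpha t\le3N/2$. Hence $\omega(U_i)\le4N=Kt$, and all calls are legal.

We show by induction that $Y_i$ is closed in $W_1\cup\dots\cup W_i$. Let $(u,v)$ be an arc within this union with $u\in Y_i$. If $v\in U_i$, then $v\in Y_i$. Otherwise $v$ lies in an earlier window and outside $Y_{i-1}$. By the topological order, $u$ also lies in an earlier window, so $u\in Y_{i-1}$. This contradicts the induction hypothesis.

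Next let $v\in(X\sd Y_q)\setminus D$, so that every proposal agrees with $X$ on $v$. If $v\in Y_q\setminus X$, then $v\in Y_q\setminus Z_q$. If $v\in X\setminus Y_q$, then $v\in U_i\setminus Y_i$ for some $i$, and $v\in Z_i$. In either case $v$ belongs to one of the sets $Y_i\sd(Z_i\cap U_i)$. By~\eqref{eq:errors},
\[
w(X\sd Y_q)\le w(D)+q\alpha t\le N/2.
\]

At most $q$ calls return closed sets. Every other call returns a transport of size at least $t$, and each such transport, except possibly the last, is followed by a proposal. By Lemma~\ref{lem:set}(ii), the parameters sum to at most $(q+1)t+O(N\log^5w(U))=O(N\log^5w(U))$.
\end{proof}

It is essential that all windows share one learner. Restarting it would multiply the last bound by the number of windows.

\begin{lemma}\label{lem:repair}
For $t\le n$, $\Repair$ can be implemented with $O(K^3t)$ queries and $O(\log n)$ calls to $\Scan$. Calls are made only if $t>K\lambda$. Each call has a parameter $N\le8\gamma^2\alpha t$ and weights at most $\max\{N,\ \alpha\max_v w(v)\}$.
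\end{lemma}

\begin{proof}
\emph{Base case.} If $t\le K\lambda$, then $U$ has at most $K^2$ columns. We learn all arcs within $U$ using at most $2K^2|U|\le2K^3t$ queries. Take a maximal transport across $X$, and return it if its size is at least $t$. Otherwise return the set $Y$ reachable within $U$ from the non-exhausted vertices of $X$. By maximality, all vertices of $X\sd Y$ are exhausted, so $w(X\sd Y)<2t$.

\smallskip
\emph{Initialization.} Let $t>K\lambda$. We first build a transport across $X$ that is maximal among those consisting of single arcs. For each row, while it is not exhausted, search for an arc leaving $X$ that joins it to a non-exhausted column of $U$. Add that arc with the largest possible multiplicity, or move to the next row if there is no such arc. Every success exhausts a vertex, so this takes $O(|U|\log r)=O(K^3t)$ queries.

If the size is at least $t$, return this transport. Otherwise let $C$ be the set of exhausted vertices, so that $w(C)<2t$, and put $Y=X$. We proceed in rounds that shrink $C$ and maintain two invariants:
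\begin{enumerate}[label=(I\arabic*)]
\item every arc from $Y$ to $U\setminus Y$ has an end in $C$;
\item $w(X\sd Y)\le\alpha t$.
\end{enumerate}
When $C$ is empty, we return $Y$.

\smallskip
\emph{One round.} Define $\widehat w(v)=w(v)$ for $v\in X\sd Y$, and $\widehat w(v)=\alpha w(v)$ otherwise. Put $\beta=\lceil4\gamma^2\alpha t/w(C)\rceil$ and $N_1=\beta w(C)$. Then $\beta\ge2\gamma$ and $4\gamma^2\alpha t\le N_1\le8\gamma^2\alpha t$.
\begin{enumerate}
\item Call $\Scan((U\setminus Y)\cup C,\,C,\,w_1,\,N_1)$, where $w_1=\beta w$ on $C$ and $w_1=\widehat w$ elsewhere. If it returns a closed set $F$, replace $Y$ by $Y\cup F$ and $C$ by $C\setminus F$, and end the round.
\item Otherwise it returns a transport $\Pi_1$. Let $f(c)$ be the number of its paths that start at $c$. Put
\[
C'=\{c\in C: f(c)\ge\beta w(c)/(2\gamma)\},\qquad N_2=f(C').
\]
\item In the reversed graph, call $\Scan(Y\cup C',\,C',\,w_2,\,N_2)$, where $w_2=f$ on $C'$ and $w_2=\widehat w$ elsewhere. If it returns a closed set $F$, replace $Y$ by $Y\setminus F$ and $C$ by $C\setminus F$, and end the round.
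\item Otherwise it returns a transport $\Pi_2$. Combine $\Pi_1$ and $\Pi_2$ as described below, and return the result.
\end{enumerate}
Since $f(C)\ge N_1/\gamma$ and $f(C\setminus C')\le N_1/(2\gamma)$, we have
\begin{equation}\label{eq:N2}
2\gamma\alpha t\le N_1/(2\gamma)\le N_2\le N_1.
\end{equation}
Both calls are legal. Their weights are at least $w\ge\omega$, and $\omega(C)\le N_1$ and $\omega(C')\le N_2$. Moreover, \eqref{eq:N2} gives $N_i\ge\lambda$ and $\omega(U)\le Kt\le KN_i/(32\alpha)$.

\smallskip
\emph{Invariant} (I1). Let $(u,v)$ be an arc leaving the updated set $Y$. In Step~1, the vertex $v$ belongs to the scanned set but not to $F$, so closedness gives $u\notin F$. In Step~3, the vertex $u$ belongs to the scanned set but not to $F$, so closedness in the reversed graph gives $v\notin F$. In both cases neither end lies in $F$. The arc therefore left the old set $Y$, and its end in $C$ remains in $C$.

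\smallskip
\emph{Number of rounds.} An update in Step~1 satisfies $\beta w(C\setminus F)\le N_1/2$, so it at least halves $w(C)$. An update in Step~3 satisfies
\[
\beta w(C\cap F)\ge f(C'\cap F)\ge N_2/2\ge N_1/(4\gamma).
\]
Every update thus multiplies $w(C)$ by at most $1-1/(4\gamma)$. There are at most $4\gamma\ln(2t)+1\le9\gamma\log n$ rounds.

\smallskip
\emph{Invariant} (I2). A vertex that enters $X\sd Y$ lies in $F$. If it belongs to $C$, it leaves $C$ at that moment, so such vertices have total weight less than $2t$ over all rounds. Any other entering vertex $v$ had weight $\alpha w(v)$ in the call to $\Scan$. These vertices have $w$-weight at most $N_1/(2\alpha)\le4\gamma^2t$ per round. Hence $w(X\sd Y)\le2t+36\gamma^3t\log n\le\alpha t$ at all times.

\smallskip
\emph{Combining the transports.} In the original orientation, the paths of $\Pi_2$ go from $Y\setminus C'$ to $C'$, and at most $f(c)$ of them end at $c$. Extend them by distinct members of $\Pi_1$. By~\eqref{eq:N2}, this gives at least $N_2/\gamma\ge2\alpha t$ paths from $Y$ to $U\setminus Y$. Each vertex $v$ is an end of at most $\widehat w(v)$ of them.

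Discard the paths with an end in $X\sd Y$. By (I2) and the definition of $\widehat w$, at least $\alpha t$ paths remain. They go from $X$ to $U\setminus X$. Giving each the value $1/\alpha$ yields a fractional bipartite matching of value at least $t$ with the integer vertex capacities $w$. By the integrality of capacitated bipartite matching, the same paths support a transport across $X$ of size at least $t$.
\end{proof}

\begin{theorem}\label{thm:scan-cost}
A legal call to $\Scan$ with $N\le14\gamma n$ and weights $O(n^2)$ terminates with a correct answer after
\[
N\cdot2^{O(\sqrt{\log r\log\log n})}\cdot\log^{O(1)}n
\]
queries.
\end{theorem}

\begin{proof}
Arrange the calls to $\Repair$ in a forest, in which the children of a call are those made by its scans. The roots have depth zero and parameter $4N/K\le n$. A child of a call with parameter $t$ has parameter at most $32\gamma^2\alpha t/K\le t/\sqrt K$.

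If a call at depth $d$ invokes $\Scan$, then $K\lambda<nK^{-d/2}$, and so $K^{d/2+1}<r$. The depth of the forest is therefore at most $2\log r/\log K$. Termination and correctness follow by induction from Lemmas~\ref{lem:scan} and~\ref{lem:repair}. The scans made at depth $d$ have weights $O(\alpha^{d+1}n^2)$. This is $O(n^3)$, because $\alpha\le\sqrt K$. Hence $\log w(U)=O(\log n)$ in every scan.

The parameters of the roots now sum to $O(N\log^5n)$. For a call with parameter $t$, the parameters of its children sum to
\[
O(\log n)\cdot O(\alpha t\log^5n)=O(t\log^7n).
\]
The call itself makes $O(K^3t)$ queries. For a constant $c$, the total is thus
\[
O(K^3N\log^5n)\cdot(c\log^7n)^{2\log r/\log K},
\]
and the choice of $K$ gives the claim.
\end{proof}

\subsection{Putting the deterministic procedures together}

\begin{theorem}\label{thm:det-halving}
A halving step can be performed deterministically with $n\cdot2^{O(\sqrt{\log r\log\log n})}\cdot\log^{O(1)}n$ queries.
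\end{theorem}

\begin{proof}
Let $k=|P|$. Form a graph $\widehat G$ by replacing each $z\in P$ with two columns, called its \emph{terminals}. The terminal $z^+$ receives the outgoing arcs of $z$, and $z^-$ receives the incoming arcs. Listing all $z^+$, then the order of $G-P$, then all $z^-$ gives a topological order of $\widehat G$. A query to $\widehat G$ is answered by at most one query to $G$. The graph $\widehat G$ has at most $2n$ vertices and volume at most $5n$.

Run the order learner of Lemma~\ref{lem:order} on $P$.

\smallskip
\emph{Testing a proposed order.} We build a binary tree. Each node is a pair $(I,U)$, where $I$ is an interval of the proposed order and $U$ is a vertex set of $\widehat G$ whose terminals all come from $I$. The root is $(P,V(\widehat G))$. A node with $|I|=1$ is a leaf. At any other node, split $I$ as evenly as possible into an earlier part $I_1$ and a later part $I_2$. Let $X$ be the set of terminals in $U$ that come from $I_2$, and put
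\[
N=2\gamma\bigl(\omega(U)+\lambda|I|\bigr),\qquad
w_0=\bigl\lceil 2N\lceil\log k\rceil/|I|\bigr\rceil.
\]
Let $w=w_0$ on terminals and $w=\omega$ elsewhere, and call $\Scan(U,X,w,N)$. The call is legal, since $w_0\ge\lambda$ and $N\ge\omega(U)+\lambda$. It also meets the assumptions of Theorem~\ref{thm:scan-cost}.

Suppose the call returns a closed set $Y$. Discard the terminals in $X\sd Y$, and declare their columns \emph{lost}. There are at most $N/(2w_0)\le|I|/(4\lceil\log k\rceil)$ such terminals. Create the children $(I_1,U\setminus Y)$ and $(I_2,Y)$, omitting the discarded terminals. At most $\lceil\log k\rceil$ levels have internal nodes, so at most $k/4$ columns are lost in this way.

Suppose instead that the call returns a transport. The node becomes a \emph{failed leaf}, and all columns of $I$ are declared lost. The transport has at least $N/\gamma$ paths, and at most $\omega(U)\le N/(2\gamma)$ of them have a non-terminal end. Each remaining path goes from some $z^+$ with $z\in I_2$ to some $y^-$ with $y\in I_1$. No terminal is an end of more than $w_0$ paths. A greedy choice thus gives a matching of at least
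\[
N/(4\gamma w_0)=\Omega(|I|/\log n)
\]
backward arcs $(z,y)$, each certified by a directed path from $z$ to $y$ in $G$.

\smallskip
\emph{Using the result.} If the intervals of the failed leaves contain more than $k/4$ columns, give the union of their matchings to the learner. The intervals are disjoint, so this union is a matching of size $\Omega(k/\log n)$. If the arcs received so far contain a cycle, their certifying paths yield a directed cycle in $G$, which we return. Otherwise test the next proposal. By Lemma~\ref{lem:order}, there are $O(\log^6n)$ tests.

If the failed leaves contain at most $k/4$ columns, then the set $P'$ of lost columns has size at most $k/2$. Both terminals of a column $z\in P\setminus P'$ reach the leaf with interval $\{z\}$. Assign $z$ to that leaf, and assign each vertex of $G-P$ to the leaf containing it. No arc of $G-P'$ goes from a later leaf to an earlier one, because the set $Y$ at their lowest common ancestor is closed. Each leaf is assigned at most one vertex of $P$. The old order and Corollary~\ref{cor:insert} therefore sort all leaves, or find a cycle, with $O(n\log r)$ queries in total. Concatenating the leaf orders gives a partial sorting with pending set $P'$.

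\smallskip
\emph{Cost.} On each level of a tree, the parameters $N$ sum to at most $14\gamma n$. Over all levels and tests they sum to $O(n\log^7n)$. Theorem~\ref{thm:scan-cost} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Perform $O(\log r)$ halving steps using Theorem~\ref{thm:random-halving} or Theorem~\ref{thm:det-halving}, and then apply Lemma~\ref{lem:cycle}. The bound $\widetilde O(nr^\varepsilon)$ follows from the inequality
\[
c\sqrt{\log r\log\log n}\le\varepsilon\log r+\frac{c^2}{4\varepsilon}\log\log n.\qedhere
\]
\end{proof}

\section{Lower bound}\label{sec:lower}

We use the fooling-set method, with one matroid assigned to each of two parties.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Every directed bipartite graph with $r$ columns is an exchange graph. To see this, represent the columns by the unit vectors of $\mathbb F_2^r$ in both matroids. Represent a row by the sum of its in-neighbors in $\M_1$, and by the sum of its out-neighbors in $\M_2$. The columns form a common base. The matroid $\M_1$ depends only on the arcs from columns to rows, and $\M_2$ only on the remaining arcs.

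Put $m=\lceil\min\{r,n-r\}/2\rceil$. Fix a path $q_1\to p_1\to q_2\to\dots\to q_m\to p_m$ with columns $q_i$ and rows $p_i$. The set $F$ of other vertices has size $n-2m\ge n/4$. For $a,b\in\{0,\dots,m\}^F$, let $G(a,b)$ consist of this path and the arcs
\[
q_{a_v}\to v\to q_{b_v+1}\quad\text{for each row }v\in F,\qquad
p_{b_v}\to v\to p_{a_v+1}\quad\text{for each column }v\in F.
\]
Arcs involving the index $0$ or $m+1$ are omitted. Then $\M_1$ depends only on $a$, and $\M_2$ only on $b$. Each graph $G(a,a)$ is acyclic. If $a_v>b_v$, then $G(a,b)$ has a cycle when $v$ is a row, and $G(b,a)$ has a cycle when $v$ is a column.

Suppose a deterministic algorithm receives the same answers on $G(a,a)$ and $G(b,b)$ for some $a\ne b$. Each query concerns only one matroid, so it also receives those answers on $G(a,b)$ and $G(b,a)$. It therefore errs on one of these four inputs. A correct algorithm must thus reach $(m+1)^{|F|}$ distinct leaves of its binary decision tree on the inputs $G(a,a)$. Their average depth is at least $|F|\log(m+1)$. For a Las Vegas algorithm, apply this bound after fixing its random choices, and take the expectation.
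\end{proof}

\section{Enumerating maximum common independent sets}\label{sec:enum}

Watanabe~\cite[Theorem~6.1]{Wat26} shows how to list all maximum common independent sets, starting from a given one, with at most two calls to Another Matroid Intersection between successive outputs and after the final output. Each call has at most $n$ elements and optimum at most $r$, and each of its queries is simulated by one query to the original matroids. Substituting Theorem~\ref{thm:main} gives the following.

\begin{corollary}
Given one maximum common independent set, all of them can be listed without repetition with expected query delay $O(n\log^5r)$, or deterministically with query delay $n\cdot2^{O(\sqrt{\log r\log\log n})}\cdot\log^{O(1)}n$.
\end{corollary}

\begin{thebibliography}{HKMST12}\small
\bibitem[BTN26]{BTN26} B.~Bals, M.~Tinca, and Y.~Nazari. Reachability with subquadratic cut queries on directed graphs. arXiv:2607.26630, 2026.
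\bibitem[BNW22]{BNW22} A.~Bernstein, D.~Nanongkai, and C.~Wulff-Nilsen. Negative-weight single-source shortest paths in near-linear time. In \emph{FOCS}, 2022.
\bibitem[Bli21]{Bli21} J.~Blikstad. Breaking $O(nr)$ for matroid intersection. In \emph{ICALP}, 2021.
\bibitem[BBEMN22]{BBEMN22} J.~Blikstad, J.~van den Brand, Y.~Efron, S.~Mukhopadhyay, and D.~Nanongkai. Nearly optimal communication and query complexity of bipartite matching. In \emph{FOCS}, 2022.
\bibitem[BBMN21]{BBMN21} J.~Blikstad, J.~van den Brand, S.~Mukhopadhyay, and D.~Nanongkai. Breaking the quadratic barrier for matroid intersection. In \emph{STOC}, 2021.
\bibitem[BMNT23]{BMNT23} J.~Blikstad, S.~Mukhopadhyay, D.~Nanongkai, and T.-W.~Tu. Fast algorithms via dynamic-oracle matroids. In \emph{STOC}, 2023.
\bibitem[BT25]{BT25} J.~Blikstad and T.-W.~Tu. Efficient matroid intersection via a batch-update auction algorithm. In \emph{SOSA}, 2025.
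\bibitem[CKR05]{CKR05} G.~C\u{a}linescu, H.~Karloff, and Y.~Rabani. Approximation algorithms for the 0-extension problem. \emph{SIAM J. Comput.} 34(2), 2005.
\bibitem[CLSSW19]{CLS19} D.~Chakrabarty, Y.~T.~Lee, A.~Sidford, S.~Singla, and S.~C.-w.~Wong. Faster matroid intersection. In \emph{FOCS}, 2019.
\bibitem[EN26]{EN26} A.~Ene and H.~L.~Nguyen. A faster scaling algorithm for maximum weight matroid intersection. arXiv:2611.15822, 2026.
\bibitem[HKMST12]{HKMST12} B.~Haeupler, T.~Kavitha, R.~Mathew, S.~Sen, and R.~E.~Tarjan. Incremental cycle detection, topological ordering, and strong component maintenance. \emph{ACM Trans. Algorithms} 8(1), 2012.
\bibitem[Har08]{Har08} N.~J.~A.~Harvey. Matroid intersection, pointer chasing, and Young's seminormal representation of $S_n$. In \emph{SODA}, 2008.
\bibitem[HK26]{HK26} C.-C.~Huang and Y.~Kobayashi. Auction-based algorithms for matroid intersection: near-linear query complexity and constant-pass semi-streaming. arXiv:2609.38685, 2026.
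\bibitem[KK95]{KK95} J.~Kahn and J.~H.~Kim. Entropy and sorting. \emph{J. Comput. Syst. Sci.} 51(3), 1995.
\bibitem[KS84]{KS84} J.~Kahn and M.~Saks. Balancing poset extensions. \emph{Order} 1, 1984.
\bibitem[Li25]{Li25} J.~Li. Simpler and faster directed low-diameter decompositions. arXiv:2505.10244, 2025.
\bibitem[Ngu19]{Ngu19} H.~L.~Nguyen. A note on Cunningham's algorithm for matroid intersection. arXiv:1904.04129, 2019.
\bibitem[Wat26]{Wat26} M.~Watanabe. Subquadratic-query algorithms for finding another maximum matroid intersection. arXiv:2609.18199, 2026.
\end{thebibliography}

\appendix

\section{Calculations for the midpoint inequality}\label{app:midpoint}

\begin{proof}[Proof of Lemma~\ref{lem:midpoint}]
Put $\bar x=(x+x')/2\in\OP(H)$ and $\delta=x'-x$. Abbreviate $d=d_{H,x}$, $d'=d_{H',x'}$, and $\bar d=d_{H,\bar x}$. Define
\[
g(u,z)=2\bar d(u,z)-d(u,z)-d'(u,z)
\]
if $u$ and $z$ lie in the same undirected component of $H$, and $g(u,z)=\infty$ otherwise.

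\smallskip
\emph{Step 1: distances.} We claim that, for $u,z$ in the same component of $H$,
\begin{equation}\label{eq:gap}
g(u,z)\ge0,\qquad
(\delta_u-\delta_z)^2\le16\,\bar d(u,z)^3g(u,z),\qquad
\bar d(u,z)\le2\bigl(d'(u,z)+g(u,z)\bigr).
\end{equation}
Take an undirected path that attains $\bar d(u,z)$. Let its $i$-th edge have lengths $\sqrt{a_i}$, $\sqrt{b_i}$, and $\ell_i=\sqrt{(a_i+b_i)/2}$ under $x$, $x'$, and $\bar x$, respectively. Put $\sigma_i=\sqrt{a_i}+\sqrt{b_i}$ and $g_i=2\ell_i-\sigma_i$. Concavity of the square root gives $g_i\ge0$, and
\[
(a_i-b_i)^2=\sigma_i^2(2\ell_i+\sigma_i)(2\ell_i-\sigma_i)\le16\ell_i^3g_i.
\]
The same path is available for $d$ and $d'$, so $g(u,z)\ge\sum_ig_i\ge0$. By the Cauchy--Schwarz inequality,
\[
(\delta_u-\delta_z)^2\le\Bigl(\sum_i|a_i-b_i|\Bigr)^2
\le16\Bigl(\sum_i\ell_i^3\Bigr)\Bigl(\sum_ig_i\Bigr)
\le16\,\bar d(u,z)^3g(u,z).
\]
Finally, $\sqrt{a_i}\le\sqrt2\,\ell_i$ implies $d(u,z)\le\sqrt2\,\bar d(u,z)$. Hence $d'(u,z)+g(u,z)\ge(2-\sqrt2)\bar d(u,z)\ge\bar d(u,z)/2$. This proves~\eqref{eq:gap}.

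\smallskip
\emph{Step 2: one term of the potential.} Fix $s\in\Sigma$. Let $\zeta_u$, $\zeta'_u$, and $\bar\zeta_u$ be the sums over $z$ of $e^{-sd(u,z)}$, $e^{-sd'(u,z)}$, and $e^{-s\bar d(u,z)}$, respectively. The left-hand side of the lemma is the sum, over all $u$ and $s$, of
\[
\Gamma(u,s)=\ln\zeta_u+\ln\zeta'_u-2\ln\bar\zeta_u.
\]
Consider the probability distribution $\mu_u(z)=e^{-sd'(u,z)}/\zeta'_u$. On the component of $u$ in $H$ we have $2\bar d=d+(d'+g)$. Cauchy--Schwarz therefore gives
\[
\bar\zeta_u^{\,2}\le\zeta_u\,\zeta'_u\sum_z\mu_u(z)e^{-sg(u,z)}.
\]
Since $-\ln y\ge1-y$, we obtain
\begin{equation}\label{eq:term}
\Gamma(u,s)\ge\sum_z\mu_u(z)\bigl(1-e^{-sg(u,z)}\bigr)\ge0.
\end{equation}

\smallskip
\emph{Step 3: one arc of the matching.} Let $(u,v)\in M$, and put
\[
\Delta=\delta_v-\delta_u=(x_u-x_v)+(x'_v-x'_u)\in[\eta,2].
\]
Take the least $s\in\Sigma$ with $s\sqrt\Delta\ge1$. Then $s\sqrt\Delta\le2$. Since $x_u\ge x_v$ and $(u,v)$ is an arc of $H'$,
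\[
sd'(u,v)\le s\sqrt{x'_v-x'_u}\le s\sqrt\Delta\le2.
\]
By the triangle inequality, $\mu_v(z)\ge e^{-4}\mu_u(z)$ for every $z$.

Put $R=\ln(2m)$ and $\epsilon=1/(512(R+3)^3)$. Call an item $z$ \emph{near} if $sd'(u,z)\le R$. As $\zeta'_u\ge1$, the other items have total $\mu_u$-mass at most $me^{-R}=1/2$.

For a near item $z$, choose $y\in\{u,v\}$ with $|\delta_y-\delta_z|\ge\Delta/2\ge1/(2s^2)$. We claim that $sg(y,z)\ge\epsilon$. This is clear if $sg(y,z)>1$. Otherwise $g(y,z)$ is finite, so~\eqref{eq:gap} applies. Its third inequality, together with $sd'(y,z)\le R+2$, gives $s\bar d(y,z)\le2(R+3)$. Its second inequality then gives
\[
1\le4s^4(\delta_y-\delta_z)^2\le64\bigl(s\bar d(y,z)\bigr)^3\,sg(y,z)\le sg(y,z)/\epsilon,
\]
as claimed. Applying~\eqref{eq:term} to $u$ and $v$, we conclude that
\[
\Gamma(u,s)+\Gamma(v,s)\ge\sum_{z\text{ near}}e^{-4}\mu_u(z)(1-e^{-\epsilon})\ge\frac{e^{-4}\epsilon}{4}.
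\]

The arcs of $M$ have disjoint ends, so no term $\Gamma$ is used twice. All remaining terms are nonnegative by~\eqref{eq:term}. The total is therefore at least $e^{-4}\epsilon|M|/4\ge c_0|M|/\log^3m$ for a suitable absolute constant $c_0>0$.
\end{proof}

\end{document}
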